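# Sphere inspection within a factor of two, and the limiting constant of the $d$-dimensional cow-path problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\ell_d$ be the least length of a path from the origin of $\mathbb R^d$ that views the whole unit sphere. Let $\rho_d$ be the optimal competitive ratio for finding an unknown hyperplane. Both are known to have order $d^{3/2}$. We prove that $\ell_d\ge\sqrt{3/2}\,d^{3/2}$ in every dimension, and we construct paths that are asymptotically less than twice this long. We also prove that $\ell_d/d^{3/2}$ and $\rho_d/d^{3/2}$ converge, with limits below $2.43$ and $4.08$ respectively. The lower bound is topological. The same method determines the least length of a curve of unit width within a factor $1.225$ in every dimension. Finally, we prove a sharp bound for viewing the sphere from few points, which gives the cross-polytope covering conjecture of Böröczky and Wintsche.

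## 1. Introduction

Curves are continuous and rectifiable, and $\operatorname{len}$ denotes length. For a compact set or curve $X\subset\mathbb R^d$, write
$$h_X(u)=\max_{x\in X}\langle u,x\rangle .$$
We say that $X$ is *inspecting* if $h_X(u)\ge |u|$ for all $u$. Equivalently, the convex hull of $X$ contains the unit ball. Equivalently again, every point of the unit sphere is visible from $X$ [1, 2]. We study three quantities.

- $\ell_d$ is the infimum of the lengths of inspecting curves that start at the origin.
- $\rho_d$ is the optimal deterministic competitive ratio in the $d$-dimensional cow-path problem. It is the infimum of all $R$ for which some unit-speed path from the origin meets every hyperplane at distance $r\ge1$ by time $Rr$. Taking $r=1$ shows that $\rho_d\ge\ell_d$.
- $w_d$ is the infimum of the lengths of curves $\gamma$ of width at least $1$, meaning that $h_\gamma(u)+h_\gamma(-u)\ge1$ for every unit vector $u$.

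We set $\ell_0=w_0=0$.

### Previous results

Antoniadis, Hoeksma, Kisfaludi-Bak and Schewior [1] proved that $\ell_d\ge 2d$. By touring a cross-polytope, they obtained a closed inspecting curve of length $(2d)^{3/2}\approx2.83\,d^{3/2}$ and a competitive ratio of $12(2d)^{3/2}$. Bansal, Kuszmaul and Kuszmaul [2] proved that $\ell_d=\Omega(d^{3/2}/\sqrt{\log d})$. Håstad, Linusson and Wästlund [7] had obtained a bound of that order for $w_d$.

The best previous asymptotic lower bound is due to Nazarov and appears in the appendix of Ghomi and Wenk [6]. It states that $\ell_d\ge Cd^{3/2}$ for an absolute constant $C>0$. The proof uses chaining and Gaussian correlation, and it also applies to $w_d$. It does not try to optimize $C$, and as written it gives a value below $10^{-40}$.

Sharper results concern fixed dimensions. The shortest closed inspecting curve in $\mathbb R^3$ has length $4\pi$ [6], and $w_3\ge3.7669$ [5]. Temerev [10] gave a computer-assisted proof that a logarithmic spiral is optimal for finding a line in the plane. Koch [8] showed that self-similar strategies are nearly optimal in each fixed dimension. To our knowledge, neither $\ell_d/d^{3/2}$ nor $\rho_d/d^{3/2}$ was known to converge.

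### New results

**Theorem 1.** *For every $d\ge1$,*
$$\rho_d\ \ge\ \ell_d\ \ge\ \sqrt{3/2}\;d^{3/2}.$$
*More precisely,*
$$\ell_d^2\ge \ell_{d-1}^2+(2d+1)^2\quad(d\ge1),\qquad 
\ell_d^2\ge \ell_{d-2}^2+(3d-2)^2\quad(d\ge2).\tag{1}$$

**Theorem 2.** *The limits $c=\lim \ell_d/d^{3/2}$ and $\rho=\lim\rho_d/d^{3/2}$ exist, and*
$$1.224<\sqrt{3/2}\le c<2.43,\qquad c\le\rho\le1.678\,c<4.08 .$$
*Moreover, $\ell_d\ge c\,(d-1)^{3/2}$ for every $d\ge1$, and $\rho_d\ge(\rho-O(d^{-1/3}))\,d^{3/2}$.*

Since $2.43<2\sqrt{3/2}$, the bound on $\ell_d$ in Theorem 1 is asymptotically within a factor two of the truth. Since $2.43<2\sqrt2$, the cross-polytope tour is not asymptotically optimal. We do not determine the exact values of $c$ and $\rho$.

**Theorem 3.** *For every $d\ge1$,*
$$\sqrt{\frac{d(d+1)(2d+1)}6}\ \le\ w_d\ \le\ d\sqrt{\frac{d+1}2}.$$
*The ratio of these two bounds is less than $\sqrt{3/2}<1.225$.*

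The proof in [2] rests on showing that a few points near the origin cannot view the whole sphere. Our last result is a sharp statement of this kind.

**Theorem 4.** *If $\{v_1,\dots,v_N\}\subset\mathbb R^d$ is inspecting, then $N>d$ and*
$$\frac1N\sum_{i=1}^N|v_i|^2\ \ge\ \frac{d^2}{N-d}.$$
*Whenever $N-d$ divides $d$, equality is attained by points of equal norm.*

Thus $N$ cows walking along rays at unit speed have competitive ratio at least $d/\sqrt{N-d}$, where the cost is the time until one of them finds the hyperplane. For $2d$ such cows, the optimal ratio is exactly $\sqrt d$.

Equivalently, if $2d$ caps of angular radius $\theta<\pi/2$ cover $S^{d-1}$, then $\cos\theta\le1/\sqrt d$. To see this, apply Theorem 4 to the centres divided by $\cos\theta$. This optimality of the cross-polytope was conjectured by Böröczky and Wintsche [3, Conjecture 1.3]. Ghomi and Wenk [6] discuss it as the straight-segment case of Nazarov's argument and record it as open for $d\ge5$.

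### Method

We find a plane in which the projected curve touches all three sides of a circumscribed equilateral triangle during each of $d-1$ consecutive time intervals. This projection has length about $3d$ or more. We then apply induction in the orthogonal complement, adding the squares of the lengths.

The model for this argument is Ghomi's bound in $\mathbb R^3$ [5], which combines an alternation theorem of Wienholtz with orthogonal projection. We obtain the order $d^{3/2}$ because our number of contacts grows with $d$. Using three directions instead of two raises the constant from $2/\sqrt3$ to $\sqrt{3/2}$.

## 2. Preliminaries

Let $P_E$ denote orthogonal projection onto a linear subspace $E$. It does not increase lengths, and $h_{P_EX}(u)=h_X(u)$ for $u\in E$. So the projection of an inspecting curve is inspecting in $E$, and projection does not decrease width.

A path $\gamma$ from the origin meets the hyperplane $\{x:\langle u,x\rangle=r\}$, with $r>0$, by time $T$ exactly when $h_{\gamma|_{[0,T]}}(u)\ge r$. So projection does not increase competitive ratios either. In particular, $\ell_d$, $\rho_d$ and $w_d$ are nondecreasing in $d$.

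We use two elementary facts. First, as in [5],
$$\operatorname{len}(\gamma)^2\ \ge\ \operatorname{len}(P_E\gamma)^2+\operatorname{len}(P_{E^\perp}\gamma)^2. \tag{2}$$
To prove this, parametrize $\gamma$ by arclength. The planar vector $(|P_E\gamma'|,|P_{E^\perp}\gamma'|)$ has norm $1$ almost everywhere, so its integral has norm at most $\operatorname{len}(\gamma)$.

Second, let $\mathbb R^d=E_1\oplus\dots\oplus E_m$ be an orthogonal decomposition. Suppose that $X$ contains sets $X_i\subset E_i$ with $h_{X_i}(u)\ge r_i|u|$ for $u\in E_i$, where $r_i>0$. Then
$$h_X(u)\ \ge\ \Big(\sum_i r_i^{-2}\Big)^{-1/2}|u|\qquad(u\in\mathbb R^d). \tag{3}$$
Indeed, $|P_{E_i}u|\le h_X(u)/r_i$ for each $i$. Squaring and summing gives (3).

## 3. Repeated contact with supporting hyperplanes

We need the Borsuk–Ulam theorem and a version of it for three points. The latter is a classical Knaster-type statement (see Yang [11]). We derive it from the following case of Dold's theorem [9, Theorem 6.2.6]: if $\mathbb Z_3$ acts freely and orthogonally on $S^a$ and $S^b$, and $a>b$, then there is no continuous equivariant map $S^a\to S^b$.

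**Lemma 5.** *Let $d\ge2$, and let $Q:\mathbb R^d\to\mathbb R^{d-2}$ be continuous. There are unit vectors $u_0,u_1,u_2$ with $u_0+u_1+u_2=0$ and $Q(u_0)=Q(u_1)=Q(u_2)$.*

*Proof.* Let $\omega=e^{2\pi i/3}$. For $z\in\mathbb C^d$ with $|z|^2=2$, put $u_j=\operatorname{Re}(\omega^jz)$. These three vectors sum to zero. Define
$$F(z)=\Big(\overline{z_1^2+\dots+z_d^2},\ \ \sum_{j=0}^2\omega^{-j}Q(u_j)\Big)\in\mathbb C^{d-1}.$$
Then $F(\omega z)=\omega F(z)$. If $F$ had no zero, then $F/|F|$ would give an equivariant map $S^{2d-1}\to S^{2d-3}$. Hence $F(z)=0$ for some $z$. For this $z$,
$$|u_j|^2=\tfrac12\Big(|z|^2+\operatorname{Re}\big(\omega^{2j}(z_1^2+\dots+z_d^2)\big)\Big)=1 .$$
Finally, real numbers $a_0,a_1,a_2$ with $\sum_j\omega^{-j}a_j=0$ are all equal. Apply this to each coordinate of $Q$. ∎

**Lemma 6 (repeated contact).** *Let $\gamma:[0,L]\to\mathbb R^d$ be a unit-speed curve with $L>0$. Let $(p,k)=(2,d)$, or let $d\ge2$ and $(p,k)=(3,d-1)$. Then there are unit vectors $u_0,\dots,u_{p-1}$ with sum zero, and times*
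$$0=t_0\le t_1\le\dots\le t_k=L,$$
*such that each function $\langle u_i,\gamma(\cdot)\rangle$ attains its global maximum $h_\gamma(u_i)$ in each of the $k$ intervals $[t_{j-1},t_j]$.*

The case $p=2$ is a form of a known alternation principle. A discrete version is in [4], and the case $d=3$ is Wienholtz's theorem (see [5]). The following proof treats both cases together.

*Proof.* Fix $0<\varepsilon<L$, and choose $\beta>0$ with $(L/\varepsilon)e^{-\beta\varepsilon}<1/k$. For $u\in\mathbb R^d$, let $\mu_u$ be the probability measure on $[0,L]$ with density proportional to $e^{\beta\langle u,\gamma(t)\rangle}$. For $0\le j\le k$, define the quantile $q_j(u)\in[0,L]$ by
$$\mu_u\big([0,q_j(u)]\big)=j/k .$$
The distribution function $\mu_u([0,t])$ is jointly continuous in $(u,t)$ and strictly increasing in $t$. Hence the map
$$Q=(q_1,\dots,q_{k-1}):\mathbb R^d\to\mathbb R^{k-1}$$
is well defined and continuous.

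Apply the Borsuk–Ulam theorem if $p=2$, and Lemma 5 if $p=3$. We obtain $p$ unit vectors $u_i$ that sum to zero and have the same quantiles $t_j=q_j(u_i)$. Each interval $[t_{j-1},t_j]$ therefore has mass $1/k$ under each $\mu_{u_i}$.

For a unit vector $u$, the function $\langle u,\gamma(\cdot)\rangle$ is $1$-Lipschitz. So it is at least $h_\gamma(u)-\varepsilon$ on some interval of length $\varepsilon$. It follows that
$$\mu_u\{t:\langle u,\gamma(t)\rangle\le h_\gamma(u)-2\varepsilon\}\ \le\ \frac L\varepsilon e^{-\beta\varepsilon}\ <\ \frac1k .$$
Thus for all $i$ and $j$ there is a time $s_{ij}\in[t_{j-1},t_j]$ with
$$\langle u_i,\gamma(s_{ij})\rangle>h_\gamma(u_i)-2\varepsilon.$$
Let $\varepsilon\to0$ along a sequence on which all the $u_i$, $t_j$ and $s_{ij}$ converge. By continuity of $\gamma$ and $h_\gamma$, the limits have the required properties. ∎

## 4. Proofs of Theorems 1 and 3

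**Proof of Theorem 1.** Let $\gamma$ be an inspecting curve from the origin, parametrized by arclength.

*Two directions.* Apply Lemma 6 with $p=2$, and let $E$ be the line spanned by $u_0=-u_1$. In each of the $d$ intervals, $P_E\gamma$ travels at least $h_\gamma(u_0)+h_\gamma(-u_0)\ge2$ between its two contacts. Before the earlier contact of the first interval, it travels at least $1$ from the origin. Hence $\operatorname{len}(P_E\gamma)\ge2d+1$. Since $\operatorname{len}(P_{E^\perp}\gamma)\ge\ell_{d-1}$, inequality (2) gives the first recurrence in (1).

*Three directions.* Let $d\ge2$. Apply Lemma 6 with $p=3$, and let $E$ be the plane spanned by $u_0,u_1,u_2$. Fix one of the $d-1$ intervals. For each $i$, choose a time $s_i$ in it at which $\langle u_i,\gamma\rangle$ equals $h_\gamma(u_i)$. Relabel so that $s_0\le s_1\le s_2$, and put $x_i=P_E\gamma(s_i)$. Since $u_1=-u_0-u_2$,
$$3\le\sum_{i=0}^2\langle u_i,x_i\rangle
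=\langle u_0,x_0-x_1\rangle+\langle u_2,x_2-x_1\rangle
\le|x_0-x_1|+|x_2-x_1| .$$
So $P_E\gamma$ travels at least $3$ during $[s_0,s_2]$. In the first interval, it also travels at least $|x_0|\ge1$ before time $s_0$. Therefore
$$\operatorname{len}(P_E\gamma)\ge3(d-1)+1=3d-2 .$$
Since $\operatorname{len}(P_{E^\perp}\gamma)\ge\ell_{d-2}$, inequality (2) gives the second recurrence in (1).

*Induction.* The bound $\ell_d^2\ge\frac32d^3$ holds for $d=0$. It holds for $d=1$ because $\ell_1\ge3$. For $d\ge2$,
$$(3d-2)^2-\tfrac32\big(d^3-(d-2)^3\big)=6d-8>0,$$
so the second recurrence carries the bound from $d-2$ to $d$. ∎

**Proof of Theorem 3.** Let $\gamma$ have width at least $1$. Lemma 6 with $p=2$ gives a line onto which the projection of $\gamma$ has length at least $d$. By (2), $w_d^2\ge w_{d-1}^2+d^2$. Summing gives the lower bound.

For the upper bound, take the polygonal path through the standard basis vectors of $\mathbb R^{d+1}$. It has length $d\sqrt2$ and lies in a $d$-dimensional affine subspace. A unit vector $u$ parallel to that subspace has coordinate sum zero. Let $a$ and $b$ be its smallest and largest coordinates. Then
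$$1=\sum_i u_i^2\le\sum_i\Big(u_i-\frac{a+b}2\Big)^2\le\frac{(d+1)(b-a)^2}4 .$$
The width of the path in direction $u$ is thus $b-a\ge2/\sqrt{d+1}$. Rescaling gives the upper bound. The ratio of the two bounds is $\sqrt{3d/(2d+1)}$. ∎

## 5. Proof of Theorem 2: the inspection constant

### 5.1 Existence of $c$

**Lemma 7.** *Let $\sigma$ be an inspecting curve in $\mathbb R^n$ from $A$ to $B$. Then*
$$\limsup_{d\to\infty}\frac{\ell_d}{d^{3/2}}\ \le\ \frac{\operatorname{len}(\sigma)+\sqrt{|A|^2+|B|^2}}{n^{3/2}} .$$

*Proof.* Place a copy of $\sqrt m\,\sigma$ in each of $m$ mutually orthogonal copies of $\mathbb R^n$. By (3), their union is inspecting in $\mathbb R^{mn}$. Starting from the origin, traverse the copies in order, going straight to the start of each one. Each of the $m$ connecting segments has length at most $\sqrt m\sqrt{|A|^2+|B|^2}$. Hence
$$\ell_{mn}\le m^{3/2}\Big(\operatorname{len}(\sigma)+\sqrt{|A|^2+|B|^2}\Big).$$
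Take $m=\lceil d/n\rceil$ and use the monotonicity of $\ell_d$. ∎

Call a curve a *loop* if it starts and ends at the origin. Take an inspecting curve from the origin in $\mathbb R^{n+1}$, and project it onto an $n$-dimensional subspace orthogonal to its endpoint. This shows:

> $(*)$ For every $\varepsilon>0$, there is an inspecting loop in $\mathbb R^n$ of length at most $\ell_{n+1}+\varepsilon$.

By Lemma 7 and $(*)$,
$$\limsup_{d\to\infty}\frac{\ell_d}{d^{3/2}}\le\frac{\ell_{n+1}}{n^{3/2}}\qquad\text{for every }n\ge1 .$$
Taking the lower limit in $n$ shows that $c$ exists. The same inequality then gives $\ell_d\ge c(d-1)^{3/2}$. Theorem 1 gives $c\ge\sqrt{3/2}$.

*Remark.* The constant is the same for closed curves, as studied in [6], and for curves with free endpoints. Projecting along the starting point shows that every inspecting curve in $\mathbb R^d$ has length at least $\ell_{d-1}$. By $(*)$, the optimal closed length is at most $\ell_{d+1}$.

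### 5.2 The bound $c<2.43$

We apply Lemma 7 to a curve in $\mathbb R^4$. Start with the closed curve
$$\Gamma(t)=\Big(\sqrt3\cos t,\ \sqrt3\sin t,\ \sqrt{9/8}\,\cos2t,\ \sqrt{9/8}\,\sin2t\Big).$$
It satisfies
$$|\Gamma|^2=33/8,\qquad|\Gamma'|^2=15/2,\qquad|\Gamma''|^2=21 .$$

*The curve $\Gamma$ is inspecting.* By homogeneity, it suffices to show that $|u|\le1$ whenever $f(t)=\langle u,\Gamma(t)\rangle\le1$ for all $t$. In that case $1-f$ is a nonnegative trigonometric polynomial of degree at most $2$ with mean $1$. By the Fejér–Riesz theorem, there are complex numbers $p_0,p_1,p_2$ with
$$1-f(t)=|p_0+p_1e^{it}+p_2e^{2it}|^2,\qquad |p_0|^2+|p_1|^2+|p_2|^2=1 .$$
Put $s=|p_0|^2+|p_2|^2$. The amplitudes of the first and second harmonics of $f$ are
$$a_1=2|p_1\bar p_0+p_2\bar p_1|\le\sqrt{8s(1-s)},\qquad a_2=2|p_0p_2|\le s .$$
Therefore
$$|u|^2=\tfrac13a_1^2+\tfrac89a_2^2\le\tfrac83s(1-s)+\tfrac89s^2=1-\big(1-\tfrac43s\big)^2\le1 .$$

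*Opening the curve.* Let $\alpha=\pi/16$ and $\lambda=11/10$. Define $\sigma$ to go straight from $A=\lambda\Gamma(\alpha)$ to $\Gamma(2\alpha)$, then follow $\Gamma$ on $[2\alpha,2\pi-2\alpha]$, and then go straight to $B=\lambda\Gamma(-\alpha)$.

We check that $\sigma$ is inspecting. Let $u$ be a unit vector, and let $t^*\in[-\pi,\pi]$ maximize $f=\langle u,\Gamma\rangle$. Then $f(t^*)\ge1$ and $f'(t^*)=0$. If $|t^*|\ge2\alpha$, then $\Gamma(t^*)$ lies on $\sigma$. Otherwise, one of $\pm\alpha$ is within distance $\alpha$ of $t^*$. By Taylor's theorem, the value of $f$ at that point is at least
$$1-\tfrac12\sqrt{21}\,\alpha^2>0.911>1/\lambda .$$
Hence $\langle u,A\rangle\ge1$ or $\langle u,B\rangle\ge1$.

*Length.* If $|x|=|y|$, then $|\lambda x-y|^2=(\lambda-1)^2|x|^2+\lambda|x-y|^2$. So each of the two straight pieces of $\sigma$ has squared length at most
$$\frac1{100}\cdot\frac{33}8+\frac{11}{10}\cdot\frac{15}2\,\alpha^2<0.36 .$$
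The curved piece has length $\frac{7\pi}4\sqrt{15/2}<15.06$. Also,
$$\sqrt{|A|^2+|B|^2}=\tfrac{11}{10}\sqrt{33/4}<3.16.$$
Lemma 7 with $n=4$ now gives
$$c\le\frac{15.06+2(0.6)+3.16}{8}<2.43 .$$

## 6. Proof of Theorem 2: the competitive ratio

**Lemma 8.** *Let $q>1$ and $M,r>0$. Let $\tau_0,\tau_1,\dots$ be loops in $\mathbb R^d$ with $\operatorname{len}(\tau_j)\le Mq^j$. Suppose that for some $j_0\ge0$, all $j\ge j_0$ and all $u$,*
$$h_{\tau_0\cup\dots\cup\tau_j}(u)\ge rq^j|u| .$$
*Then $\rho_d\le\dfrac{q^2}{q-1}\cdot\dfrac Mr$.*

*Proof.* Scaling all the loops does not change $M/r$, so we may assume that $rq^{j_0}=1$. Traverse the loops in order. Given a hyperplane at distance $D\ge1$, choose $j\ge j_0$ with $rq^{j-1}<D\le rq^j$. The hyperplane is met by the end of $\tau_j$. The distance travelled by then is at most
$$\frac{Mq^{j+1}}{q-1}\le\frac{q^2}{q-1}\cdot\frac Mr\,D .\qquad∎$$

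### 6.1 Comparison with $c$

We cycle through orthogonal subspaces at a slowly increasing scale, as in the classical strategy for searching several rays.

Let $\sigma$ be an inspecting loop in $\mathbb R^n$. Split $\mathbb R^{mn}$ into $m$ orthogonal copies of $\mathbb R^n$. Let $\tau_j$ be the loop $q^j\sigma$ placed in copy number $j\bmod m$. For $j\ge m-1$, apply (3) to the last $m$ loops. This verifies the hypothesis of Lemma 8 with
$$M=\operatorname{len}(\sigma),\qquad r^{-2}=\sum_{i=0}^{m-1}q^{2i}=\frac{q^{2m}-1}{q^2-1}.$$
Take $q=e^{x/(2m)}$ for a fixed $x>0$. As $m\to\infty$, Lemma 8 gives
$$\rho_{mn}\le(1+o(1))\sqrt{\frac{4(e^x-1)}{x^3}}\;m^{3/2}\operatorname{len}(\sigma).$$
At $x=2.8$, the square root is less than $1.678$. By monotonicity and $(*)$,
$$\limsup_{d\to\infty}\frac{\rho_d}{d^{3/2}}\le1.678\,\frac{\ell_{n+1}}{n^{3/2}} .$$
Letting $n\to\infty$ bounds this upper limit by $1.678\,c$. The lower limit is at least $c$, because $\rho_d\ge\ell_d$.

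### 6.2 Existence of $\rho$

We first modify a given strategy so that it returns to the origin often, at the cost of an occasional restart. We then run many orthogonal copies of it with staggered restarts.

Let $\gamma$ be a unit-speed path in $\mathbb R^n$ with competitive ratio at most $R$. Fix an integer $J$ with $1\le J<n$, and put
$$q=1+J^{-1/2},\qquad T_a=Rq^a\quad(0\le a<J).$$
Project $\gamma$ onto an $(n-J)$-dimensional subspace $E$ orthogonal to $\gamma(T_0),\dots,\gamma(T_{J-1})$. The times $T_a$ cut the projection of $\gamma|_{[0,T_{J-1}]}$ into loops $\sigma_0,\dots,\sigma_{J-1}$. Extend this sequence to all $a\ge0$ by setting $\sigma_{a+J}=q^J\sigma_a$. It has the following two properties.

1. We have $\operatorname{len}(\sigma_a)\le Rq^a$ if $J$ divides $a$, and $\operatorname{len}(\sigma_a)\le Rq^a(1-1/q)$ otherwise.
2. Let $b$ be the largest multiple of $J$ with $b\le a$. Then $h_{\sigma_b\cup\dots\cup\sigma_a}(u)\ge q^a|u|$ for $u\in E$.

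For $a<J$, these follow from the choice of $T_a$ and the competitive ratio of $\gamma$. For larger $a$, they follow by scaling.

Let $m$ be a multiple of $J$, and take mutually orthogonal copies $E_0,\dots,E_{m-1}$ of $E$. Let $\tau_j$ be the loop that traverses $q^{-i}\sigma_{i+j}$ in $E_i$, for $i=0,\dots,m-1$ in turn. Exactly $m/J$ of the indices $i+j$ are divisible by $J$. So property 1 gives
$$\operatorname{len}(\tau_j)\le Mq^j,\qquad M=\frac{mR}{q}\Big(q-1+\frac1J\Big)=mR(q-1).$$
The last equality uses $1/J=(q-1)^2$.

Let $j\ge J-1$. In $E_i$, the union $\tau_0\cup\dots\cup\tau_j$ contains the loops $q^{-i}\sigma_a$ for $i+j-J<a\le i+j$. By property 2, the union of these loops has support function at least $q^j|u|$ on $E_i$. By (3), Lemma 8 applies with $r=m^{-1/2}$, and it gives
$$\rho_{m(n-J)}\le q^2m^{3/2}R .$$
Let $m\to\infty$ through multiples of $J$, use monotonicity, and let $R\downarrow\rho_n$. We obtain
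$$\limsup_{d\to\infty}\frac{\rho_d}{d^{3/2}}\le\big(1+J^{-1/2}\big)^2\frac{\rho_n}{(n-J)^{3/2}} .$$
With $J=\lfloor n^{2/3}\rfloor$, the right side is $(1+O(n^{-1/3}))\,\rho_n/n^{3/2}$. Taking the lower limit in $n$ shows that $\rho$ exists. The same inequality then gives $\rho_n\ge(\rho-O(n^{-1/3}))\,n^{3/2}$. Together with Sections 5 and 6.1, this proves Theorem 2. ∎

## 7. Proof of Theorem 4

The polytope $K=\operatorname{conv}\{v_1,\dots,v_N\}$ contains the unit ball, so $N>d$. Triangulate each facet of $K$ without adding vertices. Index each resulting simplex by the set $S\subset\{1,\dots,N\}$ of its $d$ vertices. Let $a_S$ be its $(d-1)$-dimensional volume and $n_S$ its outer unit normal. Let $b_S\ge1$ be the distance of its hyperplane from the origin.

The centroid of this simplex is $\frac1d\sum_{i\in S}v_i$. The divergence theorem, applied to constant and linear vector fields, therefore gives
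$$\sum_Sa_Sn_S=0,\qquad 
\sum_Sa_S\Big(\frac1d\sum_{i\in S}v_i\Big)n_S^{\mathsf T}=\operatorname{vol}(K)\,I. \tag{4}$$
Taking the trace of the second identity gives $\sum_Sa_Sb_S=d\operatorname{vol}(K)$. So we may choose $S$ at random with probability $a_Sb_S/(d\operatorname{vol}K)$. Put
$$y=\frac{n_S}{b_S}\in\mathbb R^d,\qquad \xi=\mathbf 1_S-\frac dN\mathbf 1\in\mathbb R^N .$$
Then $|y|\le1$ and $|\xi|^2=d(N-d)/N$.

Let $V$ be the $d\times N$ matrix with columns $v_i$. The identities (4) say that $\mathbb E\,y=0$ and $\mathbb E\,[V\mathbf 1_S\,y^{\mathsf T}]=I$. Hence
$$\mathbb E\,[V\xi\,y^{\mathsf T}]=I. \tag{5}$$
The matrix $G=VV^{\mathsf T}$ is positive definite. The matrix $G^{-1/2}V$ has orthonormal rows, so its operator norm is $1$. Multiply (5) by $G^{-1/2}$ and take traces:
$$\operatorname{tr}G^{-1/2}=\mathbb E\,\langle G^{-1/2}V\xi,\,y\rangle\le\sqrt{d(N-d)/N}.$$
By convexity of $t\mapsto t^{-1/2}$, we also have $\operatorname{tr}G^{-1/2}\ge d^{3/2}(\operatorname{tr}G)^{-1/2}$. Therefore
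$$\sum_i|v_i|^2=\operatorname{tr}G\ge\frac{Nd^2}{N-d}.$$

For equality, suppose that $m=N-d$ divides $d$. Split $\mathbb R^d$ into $m$ orthogonal subspaces of dimension $d/m$. In each, take the vertices of a regular simplex centred at the origin with inradius $\sqrt m$. This gives $d+m=N$ points, each of norm $(d/m)\sqrt m=d/\sqrt{N-d}$. By (3), they form an inspecting set. ∎
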